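\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\RR}{\mathrm R}
\newcommand{\LL}{\mathrm L}
\newcommand{\MM}{\mathrm M}
\newcommand{\Sop}{\mathrm S}
\newcommand{\UU}{\mathrm U}
\newcommand{\HH}{\mathcal H}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}

\title{\bf The R-operator for the modular double of $\mathcal U_q(s\ell_N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $N\ge2$ we solve the Yang--Baxter equation with spectral parameter in the tensor product of positive principal series representations of the modular double of $\mathcal U_q(s\ell_N)$, with arbitrary real weights. The solution is a unitary operator and a product of $N^2$ explicit factors. The factors come from $2N-1$ basic operators which obey the Coxeter relations of $\mathfrak S_{2N}$. For $N=2$ the solution is the R-operator of Chicherin and Derkachov.
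\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The subject of this paper is the Yang--Baxter equation
\begin{equation}\label{YB}
\mathbb R_{12}(u-v)\,\mathbb R_{13}(u)\,\mathbb R_{23}(v)
=\mathbb R_{23}(v)\,\mathbb R_{13}(u)\,\mathbb R_{12}(u-v)
\end{equation}
in a product of three positive representations $\mathcal P_\lambda\simeq L^2(\mathbb R^{N(N-1)/2})$ of the modular double \cite{F} of $\mathcal U_q(s\ell_N)$. These representations were introduced by Frenkel and Ip \cite{FI}. We give an explicit unitary solution for all $N\ge 2$ and all real weights.

The solution is found from the relation
\begin{equation}\label{RLL}
\mathbb R_{12}(u-v)\,\LL_1(u)\,\LL_2(v)=\LL_2(v)\,\LL_1(u)\,\mathbb R_{12}(u-v),
\end{equation}
imposed for both halves of the modular double. We show that the L-operator of $\mathcal P_\lambda$ can be written as a product of $N$ cyclic bidiagonal matrices, each carrying one parameter. A basic operator exchanges the parameters of two adjacent matrices, and $N^2$ exchanges give the R-operator. The basic operators come from imaginary powers of certain positive operators. Their Coxeter relations, and hence (\ref{YB}), follow from a Verma identity for these powers.

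For $N=2$ the R-operator was found by Bytsko and Teschner \cite{BT}. Chicherin and Derkachov \cite{CD} factorized it by the method of parameter permutations \cite{DKK} and suggested an extension to higher rank. In higher rank, factorized solutions are known for the principal series of $\mathrm{SL}(N,\mathbb C)$ \cite{DM}, and as difference operators for $\mathcal U_q(s\ell_N)$ \cite{Val}. For the representations $\mathcal P_\lambda$ the R-operator without spectral parameter is known \cite{IpR,SS}. To our knowledge, a solution of (\ref{YB}) in these representations has not been given for any $N>2$.

Several of our ingredients are due to others. Bidiagonal L-operators come from the generalized chiral Potts model \cite{BKMS,DJMM}, and Tarasov \cite{T} factorized cyclic representations at roots of unity into them. Meneghelli and Teschner \cite{MT} constructed R-operators for non-compact bidiagonal L-operators. The exchange of two such matrices is a sequence of $2N-2$ cluster mutations, which satisfies the braid relations as a birational map \cite{ILP}. The corresponding quiver is mutation equivalent to that of the quantum group \cite{IIO}, and the equivalences $\mathcal P_\lambda\simeq\mathcal P_{w\lambda}$ are known \cite{Ip,GS}. The idea of deriving Coxeter relations from Verma identities is Kuroki's \cite{Kur}. What we add is the factorization of the L-operator of $\mathcal P_\lambda$ on its own Hilbert space, the resulting R-operator, and proofs of (\ref{YB}) and (\ref{RLL}) as identities between unitary and self-adjoint operators.

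We work with $q=e^{i\pi b^2}$ and real $b>0$, and we do not discuss the uniqueness of the solution. The main result is stated in Section~\ref{secR}. The last Section recovers the formulae of \cite{CD}. The Appendix identifies our representation with that of \cite{FI}.

\section{Modular double and positive operators}

\subsection{Modular double}

A \emph{linear form} is a real linear combination of $1$, coordinates $x_a$ and momenta $p_a=\frac1{2\pi i}\partial_{x_a}$. We write $[\xi,\eta]=\frac1{2\pi i}\br\xi\eta$, so that $\br px=1$, and put $X^\xi=e^{2\pi b\xi}$. Then
\begin{equation}\label{weyl}
X^\xi X^\eta=q^{-\br\xi\eta}X^{\xi+\eta},\qquad
e^{2\pi ia\xi}\,\eta\,e^{-2\pi ia\xi}=\eta+a\br\xi\eta .
\end{equation}
Products of unbounded operators, as in the first formula, are taken on the span of Gaussians multiplied by polynomials and linear exponentials.

A finite sum $\sum_jX^{\xi_j}$ always means the \emph{form sum}. This is the positive self-adjoint operator with the closed quadratic form $\psi\mapsto\sum_j\|X^{\xi_j/2}\psi\|^2\in[0,\infty]$. It extends the algebraic sum on Gaussians. Since quadratic forms add pointwise, a form sum can be conjugated by a unitary operator one group of terms at a time.

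Let $n=N-1$, and let $(a_{ij})$ be the Cartan matrix of $s\ell_N$. The generators $\mathbf e_i,\mathbf f_i,\mathbf K_i$ of $\mathcal U_q(s\ell_N)$, $1\le i\le n$, obey the Serre relations and
$$
\mathbf K_i\mathbf e_j=q^{a_{ij}}\mathbf e_j\mathbf K_i,\quad
\mathbf K_i\mathbf f_j=q^{-a_{ij}}\mathbf f_j\mathbf K_i,\quad
[\mathbf e_i,\mathbf f_j]=\delta_{ij}(q-q^{-1})(\mathbf K_i^{-1}-\mathbf K_i).
$$
To describe $\mathcal P_\lambda$ for $\lambda\in\mathbb R^n$, take the reduced word
$$
\iota=(n,\dots,1)(n,\dots,2)\cdots(n)
$$
of the longest permutation $w_0$. Denote by $c=(i,k)$, $1\le k\le i\le n$, the letter $i_c=i$ in the $k$-th bracket, and order the letters as in $\iota$. On functions of the variables $x_c$ put
$$
m_c=\lambda_{i_c}+\tfrac12x_c+\tfrac12\sum_{d>c}a_{i_ci_d}x_d,\qquad
\kappa_i=\lambda_i+\tfrac12\sum_da_{i\,i_d}x_d .
$$
With $x_{N,k}=0$, and up to the numbering of variables, the generators of \cite{FI,Ip} are
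\begin{equation}\label{FI}
\begin{gathered}
\mathbf K_i=X^{-\kappa_i},\qquad
\mathbf f_i=\sum_{\pm}\sum_{k=1}^iX^{p_{i,k}\pm m_{i,k}},\\
\mathbf e_i=\sum_\pm\sum_{k=1}^{N-i}
X^{-p_{i,1}+\sum_{l<k}(p_{i+l,l}-p_{i+l,l+1})\pm\frac12(x_{i+k-1,k}-x_{i+k,k})}.
\end{gathered}
\end{equation}
The second half of the modular double is obtained by replacing $b$ with $b^{-1}$ in $X^\xi$. We mark this replacement by a tilde.

\subsection{Special functions}

Faddeev's quantum dilogarithm is
$$
\Phi(z)=\exp\Big(\frac14\int_{\mathbb R+i0}\frac{e^{-2izw}}{\sinh(bw)\sinh(w/b)}\,\frac{dw}{w}\Big).
$$
We need the following properties \cite{FKV}. The function is invariant under $b\to b^{-1}$ and has no zeros or poles for $|\mathrm{Im}\,z|<\frac12(b+b^{-1})$. It satisfies
\begin{equation}\label{Phi}
\overline{\Phi(z)}\,\Phi(\bar z)=1,\qquad
\Phi(z-ib/2)=(1+e^{2\pi bz})\,\Phi(z+ib/2).
\end{equation}
Uniformly in horizontal strips, $\Phi(z)\to1$ as $\mathrm{Re}\,z\to-\infty$, and $e^{-i\pi z^2}\Phi(z)$ tends to a non-zero constant as $\mathrm{Re}\,z\to+\infty$.

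For linear forms $\xi,t$, conjugation $A\mapsto\Phi(t)A\,\Phi(t)^{-1}$ acts as follows:
\begin{equation}\label{rule}
\begin{array}{ll}
X^\xi\mapsto X^\xi&\text{if }\br\xi t=0,\\[2pt]
X^\xi+X^{\xi+t}\mapsto X^\xi&\text{if }\br\xi t=1,\\[2pt]
X^\xi\mapsto X^\xi+X^{\xi+t}&\text{if }\br\xi t=-1.
\end{array}
\end{equation}
This rule is known, see \cite{W,IT}. We include a proof because we need it for $b$ and $b^{-1}$ at once.

The first line is clear. For the second, the Stone--von Neumann theorem allows us to take $\xi=p$ and $t=x$, acting on vector-valued functions. The domain of $X^{p/2}$ is the Hardy space $H^2$ of the strip $-b/2<\mathrm{Im}\,z<0$, and $X^{p/2}\psi(x)=\psi(x-ib/2)$. Moreover $X^{(p+x)/2}=e^{-i\pi x^2}X^{p/2}e^{i\pi x^2}$. In the closed strip $|\Phi(z)|$ is bounded above and below by positive multiples of $1+|e^{i\pi z^2}|$. Hence $\Phi\psi\in H^2$ if and only if both $\psi$ and $e^{i\pi z^2}\psi$ lie in $H^2$. By (\ref{Phi}) we have $|\Phi(x-ib/2)|^2=1+e^{2\pi bx}$, so
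$$
\|X^{p/2}\Phi(x)\psi\|^2=\|X^{p/2}\psi\|^2+\|X^{(p+x)/2}\psi\|^2
$$
for all $\psi$. This is the second line. Complex conjugation sends $p$ to $-p$ and $\Phi(x)$ to $\Phi(x)^{-1}$, and gives the third line.

The rule (\ref{rule}) also holds for $\widetilde X$, with the same $\Phi$. Consequently every conjugation formula below holds for both halves of the modular double.

\subsection{Strings and the Verma identity}

A sequence of linear forms $\ve_1,\dots,\ve_r$ with colours $i_1,\dots,i_r\in\{1,2,\dots\}$ will be called a \emph{string} of type $(i_1,\dots,i_r)$ if
\begin{equation}\label{string}
\br{\ve_c}{\ve_d}=\tfrac12a_{i_ci_d}\,\mathrm{sgn}(d-c)+\theta_{i_ci_d}
\end{equation}
for some skew-symmetric matrix $\theta$. Here $(a_{ij})$ is the Cartan matrix of type A. For $\theta=0$ these are the relations of Feigin's homomorphism \cite{Ber}.

An equivalent condition is that, whenever $c<d$ are consecutive letters of one colour,
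\begin{equation}\label{string2}
\br{\ve_e}{\ve_d-\ve_c}=
\begin{cases}1,&e=c\text{ or }e=d,\\ a_{i_ei_c},&c<e<d,\\0,&\text{otherwise.}\end{cases}
\end{equation}
Indeed, (\ref{string2}) says that $\br{\ve_e}{\ve_d}-\frac12a_{i_ei_d}\mathrm{sgn}(d-e)$ depends on $d$ only through its colour. By skew-symmetry the same is then true of $e$.

The \emph{colour sums} of a string are $\mathrm F_i=\sum_{i_c=i}X^{\ve_c}$. Neighbouring letters with $a_{ij}=0$ can be interchanged freely. There are two further moves on neighbouring letters:
\begin{align}
ii\to i:&\quad(\ve_1,\ve_2)\to(\ve_1),&&t=\ve_2-\ve_1,\label{merge}\\
iji\to jij\ \ (a_{ij}=-1):&\quad(\ve_1,\ve_2,\ve_3)\to(\ve_2+t,\ve_1,\ve_2),&&t=\ve_3-\ve_1.\label{braid}
\end{align}
In both cases $t$ commutes with all letters not shown. In (\ref{braid}) we have $\br{\ve_1}t=1$ and $\br{\ve_2}t=-1$. It follows that the new sequence is a string with the same $\theta$. By (\ref{rule}), conjugation by $\Phi(t)$ takes the old colour sums to the new ones.

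For a string of type $(2,1)^N$, $N\ge2$, and real $a,a'$, the Verma identity reads
\begin{equation}\label{verma}
\mathrm F_1^{ia/b}\,\mathrm F_2^{i(a+a')/b}\,\mathrm F_1^{ia'/b}
=\mathrm F_2^{ia'/b}\,\mathrm F_1^{i(a+a')/b}\,\mathrm F_2^{ia/b}.
\end{equation}
To prove it, reduce the string to type $121$ by repeated use of $212\to121$, $1211\to121$ and $1212\to2122\to212$. For type $121$ put $t=\ve_3-\ve_1$, $A(a)=e^{2\pi ia\ve_1}$ and $B(a)=e^{2\pi ia\ve_2}$. Conjugation by $A(a)$ sends $t$ to $t+a$, and conjugation by $B(a)$ sends it to $t-a$. Since $\mathrm F_1=\Phi(t)^{-1}X^{\ve_1}\Phi(t)$, we have
$$
\mathrm F_1^{ia/b}=\frac{\Phi(t+a)}{\Phi(t)}\,A(a),\qquad \mathrm F_2^{ia/b}=B(a).
$$
The two sides of (\ref{verma}) are therefore $\Phi(t+a)/\Phi(t-a')$ multiplied by $A(a)B(a+a')A(a')$ and by $B(a')A(a+a')B(a)$ respectively. These two products are equal by the Weyl relations.

\section{L-operator and its factorization}

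\subsection{Bidiagonal factors}

Row indices are taken modulo $N$. Consider symbols $\alpha_j,\beta_j$ with the brackets
\begin{equation}\label{ab}
\br{\alpha_i}{\beta_j}=\tfrac12(\delta_{i,j+1}-\delta_{ij}),\qquad
\br{\alpha_i}{\alpha_j}=\br{\beta_i}{\beta_j}=0,
\end{equation}
and the $N\times N$ matrix
$$
\MM(u)=\sum_j\big(X^{\alpha_j-u/2}E_{jj}+X^{\beta_j+u/2}E_{j,j+1}\big).
$$
It satisfies the standard relation \cite{BKMS,DJMM}
\begin{equation}\label{RMM}
\check R\;\MM(u)\otimes\MM(u')=\MM(u')\otimes\MM(u)\;\check R
\end{equation}
with the trigonometric R-matrix \cite{J}
$$
\check R=\mathsf A\sum_iE_{ii}\otimes E_{ii}
+\sum_{i\ne j}\big(\mathsf B\,E_{ij}\otimes E_{ji}+\mathsf C_{j-i}\,E_{ii}\otimes E_{jj}\big).
$$
Here $z=e^{2\pi bu}$, $z'=e^{2\pi bu'}$, $\mathsf A=qz^N-q^{-1}z'^N$, $\mathsf B=z^N-z'^N$, and $\mathsf C_r=(q-q^{-1})z^{N-r}z'^r$ for $0<r<N$. Indeed, entries of $\MM$ commute unless they share a row or a column, in which case they $q$-commute. So the components of (\ref{RMM}) reduce to
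$$
\mathsf Az'=\mathsf C_1z+q^{-1}\mathsf Bz',\qquad
\mathsf Az=\mathsf C_{N-1}z'+q\mathsf Bz,\qquad
\mathsf C_{r+1}z=\mathsf C_rz' .
$$

Take $N$ mutually commuting copies $\alpha_{k,j},\beta_{k,j}$ of (\ref{ab}) and set
\begin{equation}\label{L}
\LL(\bu)=\MM_1(u_1)\,\MM_2(u_2)\cdots\MM_N(u_N),\qquad\bu\in\mathbb R^N .
\end{equation}
The spectral parameter is a common shift of all the $u_k$. With respect to it, $\LL$ again satisfies (\ref{RMM}).

\subsection{The quantum space}

Only some combinations of the symbols occur in (\ref{L}), and we represent only these. View $\alpha_{k,j}$ as an edge $(k-1,j)\to(k,j)$ and $\beta_{k,j}$ as an edge $(k-1,j)\to(k,j+1)$ of a graph on a cylinder. A \emph{flow} is a real combination of edges with zero divergence at each vertex $(k,j)$, $0<k<N$. The space $V$ of flows has dimension $2N^2-N(N-1)=N^2+N$.

Let $\HH$ be the irreducible Schr\"odinger representation of the symplectic space $V/\mathrm{rad}\,V$. Every flow becomes a linear form on $\HH$ without constant term, and the radical acts as zero.

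Let $\zeta_k(j)$ be the amount of a flow $\zeta$ passing through the vertex $(k,j)$. From (\ref{ab}),
\begin{equation}\label{flow}
\br{\alpha_{k,j}}\zeta=\tfrac12\big(\zeta_k(j)-\zeta_{k-1}(j)\big),\qquad
\br{\beta_{k,j}}\zeta=\tfrac12\big(\zeta_{k-1}(j)-\zeta_k(j+1)\big).
\end{equation}
Put $d_i=\sum_k\alpha_{k,i}$ and $d'_i=\sum_k\beta_{k,i+k-1}$. Summing (\ref{flow}), we find that the $2N$ flows
\begin{equation}\label{rad}
d_i+d_i',\qquad\sum_j(\alpha_{k,j}-\beta_{k,j})
\end{equation}
lie in the radical. They are linearly independent, so $\dim V/\mathrm{rad}\,V\le N(N-1)$.

The \emph{weight} of a path from level $0$ to level $N$ is the sum of the exponents $\alpha_{k,j}-u_k/2$ and $\beta_{k,j}+u_k/2$ along it. It is a linear form on $\HH$. Let $T_{i,r}(\bu)$ be the form sum of $X^{\text{weight}}$ over the paths that start in row $i$ and contain $r$ edges $\beta$. The entry $\LL_{ij}$ is the sum of the $T_{i,r}$ with $r\equiv j-i$.

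In the same way, the entries of a product of several L-operators are form sums over paths through all its factors. We read intertwining relations as equalities of these self-adjoint operators.

\subsection{Generators}\label{secgen}

Shifting all the $u_k$ by $u$ multiplies $T_{i,r}$ by the number $e^{\pi b(2r-N)u}$, so let $\sum_ku_k=0$. Then $T_{i,0}=X^{d_i}$, $T_{i,N}=X^{-d_i}$, $T_{i,1}=\sum_kX^{P_{i,k}}$ and $T_{i+1,N-1}=\sum_kX^{Q_{i,k}}$, where
\begin{align*}
P_{i,k}&=\sum_{l<k}\alpha_{l,i}+\beta_{k,i}+\sum_{l>k}\alpha_{l,i+1}+u_k,\\
Q_{i,k}&=\sum_{l<k}\beta_{l,i+l}+\alpha_{k,i+k}+\sum_{l>k}\beta_{l,i+l-1}-u_k .
\end{align*}
The diagonal and the two adjacent diagonals of an L-operator give the Chevalley generators \cite{J}. For $1\le i\le n$ they are
\begin{equation}\label{gen}
\mathbf K_i=X^{d_{i+1}-d_i},\quad
\mathbf f_i=\sum_{k=1}^NX^{P_{i,k}-(d_i+d_{i+1})/2},\quad
\mathbf e_i=\sum_{k=1}^NX^{Q_{i,k}+(d_i+d_{i+1})/2}.
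\end{equation}
The following statement is proved in the Appendix.

\medskip\noindent\emph{There is a unitary map $\HH\to L^2(\mathbb R^{N(N-1)/2})$ which takes the generators (\ref{gen}) and their tilded versions to the generators (\ref{FI}) of $\mathcal P_\lambda$ and their tilded versions, with}
\begin{equation}\label{lambda}
\lambda_i=\tfrac N2\,(u_{i+1}-u_i).
\end{equation}
Thus (\ref{L}) is the L-operator of $\mathcal P_\lambda$, and every real $\lambda$ occurs.

\section{Basic intertwining relations}\label{secS}

Consider a product of several L-operators acting in $\HH\otimes\dots\otimes\HH$. Number all its bidiagonal factors and their parameters consecutively. To the factors $k$ and $k+1$ we attach
$$
y_{k,j}=\alpha_{k,j}+\beta_{k+1,j}-\beta_{k,j}-\alpha_{k+1,j+1}.
$$
If both factors belong to one L-operator, this is a flow. Otherwise it is the sum of the flow $\alpha_{k,j}-\beta_{k,j}$ in one space and the flow $\beta_{k+1,j}-\alpha_{k+1,j+1}$ in the next. In either case it is a linear form, and $\sum_jy_{k,j}=0$ by (\ref{rad}). From (\ref{ab}),
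\begin{equation}\label{yy}
\br{y_{k,i}}{y_{k,j}}=\delta_{i+1,j}-\delta_{i,j+1},\qquad
\br{y_{k,i}}{y_{k+1,j}}=\delta_{ij}-\delta_{i+1,j},
\end{equation}
and $y_{k,i}$ commutes with $y_{l,j}$ when $|k-l|\ge2$.

For real $s$ the basic operators are the unitary operators
\begin{equation}\label{S}
\begin{gathered}
\Sop_k(s)=\UU_k(-s)^{-1}\,e^{-2\pi isY_k}\,\UU_k(s),\\
\UU_k(s)=\Phi(y_{k,1}+s)\,\Phi(y_{k,2}+s)\cdots\Phi(y_{k,N-1}+s),\qquad
Y_k=\sum_{j=1}^{N-1}(N-j)\,y_{k,j}.
\end{gathered}
\end{equation}
They are invariant under $b\to b^{-1}$. We claim that every path sum $T_{i,r}$ of the product satisfies
\begin{equation}\label{ST}
\Sop_k(s)\,T_{i,r}(\dots,u_k,u_{k+1},\dots)\,\Sop_k(s)^{-1}
=T_{i,r}(\dots,u_{k+1},u_k,\dots),\qquad s=u_{k+1}-u_k .
\end{equation}

In the proof we drop the index $k$ and mark the factor $k+1$ by a prime. A path that enters the two factors in row $i$ crosses them along one of
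$$
\alpha_i+\alpha'_i,\qquad\beta_i+\beta'_{i+1},\qquad
g_i=\alpha_i+\beta_i',\qquad h_i=\beta_i+\alpha'_{i+1}.
$$
The rest of the path commutes with all the $y_j$. So do the first two segments, and their parameters enter only through $u_k+u_{k+1}$. Paths with these segments therefore satisfy (\ref{ST}) individually.

The remaining paths come in pairs. Include the common rest of the weight in both $g_i$ and $h_i$. A pair then contributes $X^{g_i+s/2}+X^{h_i-s/2}$, where
\begin{equation}\label{gh}
g_i-h_i=y_i,\qquad
\br{g_i}{y_j}=\delta_{ij}-\delta_{i,j+1},\qquad
\br{h_i}{y_j}=\delta_{ij}-\delta_{i+1,j}.
\end{equation}
Let $B_i(s)$ be the conjugate of this pair by $\UU(s)$. We compute it by applying (\ref{rule}) with $t=y_j+s$ for $j=N-1,N-2,\dots,1$ in turn.

Suppose $1\le i\le N-1$. The step $j=i+1$, if it is present, splits $X^{h_i-s/2}$ into two terms. The step $j=i$ merges $X^{g_i+s/2}$ with $X^{h_i-s/2}$. It leaves the new term alone, because $\br{h_i+y_{i+1}}{y_i}=0$. All other brackets vanish. Hence
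\begin{equation}\label{Bi}
B_i(s)=X^{h_i-s/2}+X^{h_i+y_{i+1}+s/2}\quad(1\le i\le N-2),\qquad
B_{N-1}(s)=X^{h_{N-1}-s/2}.
\end{equation}

Suppose $i=0$, and put $g^{(l)}=g_0+y_{N-1}+\dots+y_{N-l}$, with $g^{(0)}=g_0$. For $1\le j<N-l$ we have $\br{g^{(l)}}{y_j}=-\delta_{j,N-l-1}$. So each step splits only the newest of the terms descending from $g_0$. The term with $h_0$ is split at the last step only. Since $g^{(N-1)}=g_0-y_0=h_0$, we get
\begin{equation}\label{B0}
B_0(s)=X^{h_0-s/2}+X^{h_0+(N-\frac12)s}+X^{h_0+y_1+s/2}
+\sum_{l=0}^{N-2}X^{g^{(l)}+(l+\frac12)s}.
\end{equation}

Conjugation by $e^{-2\pi isY}$ sends $\xi$ to $\xi+s\br\xi Y$. By (\ref{yy}) and (\ref{gh}), for $1\le i\le N-1$,
\begin{equation}\label{Y}
\br{h_i}Y=1,\qquad\br{y_i}Y=N\delta_{i1}-2,\qquad\br{h_0}Y=1-N,\qquad\br{g_0}Y=-1 .
\end{equation}
In each term of (\ref{Bi}) and (\ref{B0}) this conjugation changes $s$ to $-s$, except for the first two terms of (\ref{B0}). Those become $X^{h_0-(N-\frac12)s}$ and $X^{h_0+s/2}$, so each goes over into the other one taken at $-s$. Thus $B_i(s)$ is sent to $B_i(-s)$ for every $i$. The final conjugation by $\UU(-s)^{-1}$ gives $X^{g_i-s/2}+X^{h_i+s/2}$, which proves (\ref{ST}).

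\section{The R-operator}

\subsection{Coxeter relations}

It is immediate from (\ref{S}) and (\ref{yy}) that
\begin{equation}\label{cox1}
\Sop_k(0)=1,\qquad\Sop_k(-s)\,\Sop_k(s)=1,\qquad
[\Sop_k(s),\Sop_l(s')]=0\quad(|k-l|\ge2).
\end{equation}
The remaining relation is
\begin{equation}\label{cox2}
\Sop_k(\tau')\,\Sop_{k+1}(\tau+\tau')\,\Sop_k(\tau)
=\Sop_{k+1}(\tau)\,\Sop_k(\tau+\tau')\,\Sop_{k+1}(\tau').
\end{equation}
We derive it from (\ref{verma}), writing $1,2$ for $k,k+1$.

Tensor the Hilbert space with $L^2(\mathbb R^2)$, with coordinates $s_1,s_2$. Let $\eta_1,\eta_2$ be the combinations of the corresponding momenta with
$$
\br{\eta_k}{s_k}=\frac2N,\qquad\br{\eta_1}{s_2}=\br{\eta_2}{s_1}=-\frac1N .
$$
For $k=1,2$ and $0\le l\le N-1$ put
$$
\hat y_{k,j}=y_{k,j}+s_k,\qquad
\sigma_{k,l}=\eta_k-\frac{Y_k}N+\sum_{j=1}^l\hat y_{k,j}.
$$
Let $1\le j\le N-1$. From (\ref{yy}),
$$
\br{Y_k}{y_{k,j}}=2-N\delta_{j1},\qquad
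\br{Y_1}{y_{2,j}}=N\delta_{j1}-1,\qquad
\br{Y_2}{y_{1,j}}=-1 .
$$
These give the case $l=0$ of the formulae
$$
\br{\sigma_{k,l}}{\hat y_{k,j}}=\delta_{jl}+\delta_{j,l+1},\qquad
\br{\sigma_{1,l}}{\hat y_{2,j}}=-\delta_{j,l+1},\qquad
\br{\sigma_{2,l}}{\hat y_{1,j}}=-\delta_{jl},
$$
and (\ref{yy}) gives the step from $l-1$ to $l$. Since $\hat y_{k,j}=\sigma_{k,j}-\sigma_{k,j-1}$, they are the conditions (\ref{string2}) for the sequence
$$
\sigma_{2,0},\ \sigma_{1,0},\ \sigma_{2,1},\ \sigma_{1,1},\ \dots,\ \sigma_{2,N-1},\ \sigma_{1,N-1}.
$$
This sequence is therefore a string of type $(2,1)^N$, and its colour sums $\mathrm F_k=\sum_lX^{\sigma_{k,l}}$ satisfy (\ref{verma}).

By (\ref{rule}), the factors of $\UU_k(s_k)$ merge the terms of $\mathrm F_k$ one after another, starting with the last two. Hence $\mathrm F_k=\UU_k(s_k)^{-1}X^{\sigma_{k,0}}\UU_k(s_k)$. Moving the translation $e^{2\pi iN\tau\eta_k}$ to the left past a function of $s_1,s_2$ lowers $s_k$ by $2\tau$ and raises the other coordinate by $\tau$. So
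$$
\mathrm F_k^{iN\tau/b}=e^{2\pi iN\tau\eta_k}\,\mathrm G_k(\tau;s_k),\qquad
\mathrm G_k(\tau;s)=\UU_k(s-2\tau)^{-1}e^{-2\pi i\tau Y_k}\UU_k(s).
$$
Substitute this into (\ref{verma}) with $a=N\tau'$ and $a'=N\tau$, and move all translations to the left. They cancel between the two sides, and we obtain
\begin{multline*}
\mathrm G_1(\tau';s_1-\tau+\tau')\,\mathrm G_2(\tau+\tau';s_2+\tau)\,\mathrm G_1(\tau;s_1)\\
=\mathrm G_2(\tau;s_2+\tau-\tau')\,\mathrm G_1(\tau+\tau';s_1+\tau')\,\mathrm G_2(\tau';s_2).
\end{multline*}
For fixed $\tau,\tau'$ this holds for almost all $(s_1,s_2)$. Both sides are strongly continuous in $(s_1,s_2)$, so it holds everywhere. Since $\mathrm G_k(\tau;\tau)=\Sop_k(\tau)$, the choice $s_1=\tau$, $s_2=\tau'$ gives (\ref{cox2}).

\subsection{The Yang--Baxter equation}\label{secR}

To a word in the elementary transpositions, acting on the list of parameters, we assign a product of basic operators. The $k$-th transposition contributes $\Sop_k(s)$, where $s$ is the $(k+1)$-th entry of the current list minus the $k$-th entry. By (\ref{cox1}) and (\ref{cox2}), the product depends only on the permutation and on the initial list.

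For two L-operators take the permutation $(\bu,\bv)\to(\bv,\bu)$. Moving $v_1,\dots,v_N$ to the left in turn, we get the operator
\begin{equation}\label{R}
\begin{gathered}
\RR(\bu,\bv)=\RR^{(N)}\cdots\RR^{(2)}\,\RR^{(1)},\\
\RR^{(j)}=\Sop_j(v_j-u_1)\,\Sop_{j+1}(v_j-u_2)\cdots\Sop_{j+N-1}(v_j-u_N)
\end{gathered}
\end{equation}
on $\HH\otimes\HH$. It contains $2N^2(N-1)$ quantum dilogarithms of linear forms. Put $\mathbb R(\bu,\bv)=\mathbb P\,\RR(\bu,\bv)$, where $\mathbb P$ interchanges the two spaces. Our main result is the following.

\medskip\noindent\textbf{Theorem.} \emph{Let $N\ge2$, $b>0$ and $\bu,\bv,\bw\in\mathbb R^N$. The operator (\ref{R}) is unitary. It is invariant under $b\to b^{-1}$ and under a common shift of all its parameters. It satisfies}
\begin{gather}
\RR(\bu,\bv)\,\LL_1(\bu)\LL_2(\bv)=\LL_1(\bv)\LL_2(\bu)\,\RR(\bu,\bv)
\quad\text{\emph{and likewise for }}\widetilde\LL,\label{RLL2}\\
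\mathbb R_{12}(\bu,\bv)\,\mathbb R_{13}(\bu,\bw)\,\mathbb R_{23}(\bv,\bw)
=\mathbb R_{23}(\bv,\bw)\,\mathbb R_{13}(\bu,\bw)\,\mathbb R_{12}(\bu,\bv),\label{YB2}\\
\RR(\bv,\bu)\,\RR(\bu,\bv)=1,\qquad\RR(\bu,\bu)=1.\label{inv}
\end{gather}
\emph{In particular, it solves (\ref{YB}) and (\ref{RLL}) for real spectral parameters in the tensor product of any positive representations $\mathcal P_\lambda$ of the modular double of $\mathcal U_q(s\ell_N)$.}

\medskip
Unitarity and the two invariances are clear from (\ref{S}). Relation (\ref{RLL2}) is (\ref{ST}) applied $N^2$ times.

For (\ref{YB2}) take three L-operators. Each $\Sop_k$ acts only in the spaces that contain the factors $k$ and $k+1$, by a formula that does not involve any other space. The two sides of
$$
\RR_{12}(\bv,\bw)\,\RR_{23}(\bu,\bw)\,\RR_{12}(\bu,\bv)
=\RR_{23}(\bu,\bv)\,\RR_{12}(\bu,\bw)\,\RR_{23}(\bv,\bw)
$$
are thus assigned to two words for the same permutation $(\bu,\bv,\bw)\to(\bw,\bv,\bu)$ in $\mathfrak S_{3N}$. Hence they are equal. Multiplication by $\mathbb P_{12}\mathbb P_{23}\mathbb P_{12}$ gives (\ref{YB2}).

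The first relation in (\ref{inv}) corresponds to the identity permutation. For $\bu=\bv$ our permutation is a product of transpositions of equal parameters. The operator assigned to each of these is conjugate to some $\Sop_k(0)=1$, which gives the second relation.

Finally, write each of $\bu,\bv,\bw$ as a vector with zero sum plus a common shift of its components. The three vectors fix the three representations by (\ref{lambda}), and the shifts are the spectral parameters. The unitary maps of Section~\ref{secgen} depend only on the former. They turn (\ref{YB2}) and (\ref{RLL2}) into (\ref{YB}) and (\ref{RLL}) in the realization (\ref{FI}).

\section{Reduction to rank one}

Let $N=2$, $u=\frac12(u_1+u_2)$ and $s=u_2-u_1$. A canonical pair in $\HH$ is $p=d_1-d_2$ and $x=\alpha_{2,1}-\beta_{2,1}$. Using (\ref{rad}), we find
$$
\LL=\begin{pmatrix}
X^{u-p/2}+X^{-u+p/2}&X^{-x+(p+s)/2}+X^{-x-(p+s)/2}\\[3pt]
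X^{x+(p-s)/2}+X^{x-(p-s)/2}&X^{u+p/2}+X^{-u-p/2}
\end{pmatrix}.
$$
This is $-i$ times the L-operator of \cite{CD} with spin $s$ and spectral parameter $u+\omega/2$, where $\omega=\frac i{2b}$ and $\omega'=\frac{ib}2$.

For a product of two L-operators, $y_{1,1}=p_1$, $y_{2,1}=x_1-x_2$ and $y_{3,1}=p_2$. The dilogarithm of \cite{CD} is $\gamma(z)=\Phi(-z)$. In terms of the even function $D_a(z)=e^{-2\pi iaz}\gamma(z+a)/\gamma(z-a)$, formula (\ref{S}) becomes $\Sop_k(s)=D_{-s}(y_{k,1})$. Hence
$$
\RR(\bu,\bv)=D_{u_1-v_2}(x_1-x_2)\,D_{u_2-v_2}(p_2)\,D_{u_1-v_1}(p_1)\,D_{u_2-v_1}(x_1-x_2).
$$
This is the R-operator of \cite{CD}, where the two parameters of each L-operator are numbered in the opposite order. Relation (\ref{cox2}) becomes the star-triangle relation, which is used there as an input.

\appendix
\section{Equivalence with the Frenkel--Ip realization}

We prove the statement of Section~\ref{secgen}. At the level of quivers, the transformation used here corresponds to the mutation equivalence of \cite{IIO}. We also have to follow the generators and the weight $\lambda$ through it.

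\subsection{Two strings}

In $\mathcal P_\lambda$ put $\ve_c^\pm=p_c\pm m_c$. Together with $1$, these forms are a basis of all linear forms. The $\ve^-_c$ in the order of $\iota$, followed by the $\ve^+_c$ in the reverse order, form a string with $\theta=0$. Also $\br{\kappa_i}{\ve_c^\pm}=-\frac12a_{i\,i_c}$. The identities
\begin{align*}
\kappa_i-m_{i,1}&=\tfrac12(x_{i,1}-x_{i+1,1}),\\
m_{j,l}-m_{j,l+1}&=\tfrac12(x_{j,l}-x_{j-1,l}+x_{j,l+1}-x_{j+1,l+1})
\end{align*}
show that (\ref{FI}) can be written as follows: $\mathbf K_i=X^{-\kappa_i}$, the $\mathbf f_i$ are the colour sums of the string, and $\mathbf e_i=\mathbf e_i^-+\mathbf e_i^+$ with
\begin{equation}\label{epm}
\mathbf e_i^\pm=\sum_{k=1}^{N-i}
X^{\pm\kappa_i-\ve^\pm_{i,1}+\sum_{l<k}(\ve^\pm_{i+l,l}-\ve^\pm_{i+l,l+1})}.
\end{equation}

In $\HH$ put $\kappa_i=d_i-d_{i+1}$ and $\ve_{i,k}=P_{i,k}-\frac12(d_i+d_{i+1})$, for $1\le i\le n$ and $1\le k\le N$. The flow part $\zeta$ of $\ve_{j,l}$ has $\zeta_k(i)=\pm\frac12(\delta_{ij}-\delta_{i,j+1})$, with the upper sign exactly when $k<l$. Summing (\ref{flow}) along paths gives
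$$
\br{\ve_{i,k}}{\ve_{j,l}}=\zeta_{k-1}(i)-\zeta_k(i+1),\qquad
\br{\kappa_i}{\ve_{j,l}}=-\tfrac12a_{ij}.
$$
So the $\ve_{i,k}$, ordered by increasing $k$ and then by decreasing $i$, form a string of type $(n,\dots,1)^N$ with $\theta=0$. Its colour sums are the $\mathbf f_i$ of (\ref{gen}).

By interchanging commuting letters we can bring all letters with $k\le i$ to the front. They form a string of type $\iota$, and we rename them $\ve^-_{i,k}$. The letters with $k>i$ form a second half of type
$$
\iota'=(1)(2,1)\cdots(n,\dots,1).
$$

From the definitions of $P$ and $Q$, and from $d_i'=-d_i$,
$$
P_{i,1}+Q_{i,1}=-\kappa_i,\qquad P_{i,N}+Q_{i,N}=\kappa_i,\qquad
Q_{i,k+1}-Q_{i,k}=P_{i+k,k}-P_{i+k,k+1}.
$$
It follows that the terms $k\le N-i$ of $\mathbf e_i$ in (\ref{gen}) add up to $\mathbf e_i^-$ of (\ref{epm}). The other terms add up to
\begin{equation}\label{eprime}
\mathbf e_i'=\sum_{r=0}^{i-1}
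X^{\kappa_i-\ve_{i,N}+\sum_{l=1}^r(\ve_{i-l,N-l+1}-\ve_{i-l,N-l})}.
\end{equation}

Both $\iota'$ and the reverse of $\iota$ are reduced words of $w_0$. We can therefore pass from the first to the second by interchanges and moves (\ref{braid}). We do this in the second half of the string, and call the $k$-th letter of colour $i$ from the right $\ve^+_{i,k}$. Each form $t$ used in these moves commutes with $\kappa_i$ and with the first half. The corresponding product of operators $\Phi(t)$ thus preserves $\mathbf K_i$ and $\mathbf e_i^-$, and takes $\mathbf f_i$ to the new colour sum. We show next that it takes $\mathbf e_i'$ to $\mathbf e_i^+$.

\subsection{Sums over trails}

The following notion is a special case of the trails of \cite{BZ}. Regard a subset of $\{1,\dots,N\}$ as a configuration of particles. A letter of colour $j$ may move a particle from $j$ to $j+1$ if $j+1$ is empty. A \emph{trail} from $I$ to $J$ is a subsequence of the string whose moves take $I$ to $J$. Its weight is the sum of its letters.

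Consider a move (\ref{braid}), and a form $\nu$ that commutes with $t$. We claim that $\Phi(t)$ conjugates the sum of $X^{\nu+\text{weight}}$ over the trails from $I$ to $J$ into the same sum for the new string. A trail cannot use both outer letters of the triple. Fix its part outside the triple. If it uses the triple at all, the weights inside are as follows:
$$
\begin{array}{c|cccc}
\text{colours used}&i&j&i\text{ then }j&j\text{ then }i\\\hline
\text{before}&\ve_1,\ \ve_1+t&\ve_2&\ve_1+\ve_2&\ve_2+\ve_3\\
\text{after}&\ve_1&\ve_2,\ \ve_2+t&\ve_1+\ve_2&\ve_2+\ve_3
\end{array}
$$
The brackets with $t$ in the four columns are $1,-1,0,0$. The claim follows from (\ref{rule}). Interchanges of commuting letters do not change the sum.

Draw a reduced word of $w_0$ as a wiring diagram, with the wires numbered by their initial positions. Let $\mu_m$ be the sum of the letters at which one of the wires $1,\dots,m$ crosses one of the others. It is the weight of a trail from $\{1,\dots,m\}$ to $\{N-m+1,\dots,N\}$. Three wires enter a triple $iji$ in increasing order and all cross there. So this trail uses either no letter of the triple or two letters, and it uses the same colours in the same order before and after the move. By the table, $\mu_m$ is unchanged by the move and commutes with $t$.

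Put $m=N-i$. For any string whose type is a reduced word of $w_0$, define
$$
\Delta_i=\sum X^{\kappa_i-\mu_m+\text{weight}},
$$
where the sum is over trails from $\{1,\dots,m\}$ to $\{i,i+2,\dots,N\}$. We have shown that our moves take $\Delta_i$ to $\Delta_i$. It remains to compute it for the initial and the final word.

In $\iota'$ the block $k$ consists of $\ve_{k-1,k},\dots,\ve_{1,k}$. Each particle makes at most one step in a block, and none can move before block $m+1$. This leaves $i$ blocks. To reach $\{i+1,\dots,N\}$ every particle must step in each of them. That trail is therefore unique and has weight $\mu_m$, and its lowest particle uses the letters $\ve_{j,m+j}$, $1\le j\le i$.

To reach $\{i,i+2,\dots,N\}$ the lowest particle must rest in exactly one block, say block $N-r$ with $0\le r<i$, while the others move as before. It then uses $\ve_{i-l,N-l+1}$ in place of $\ve_{i-l,N-l}$ for $1\le l\le r$, and does not use $\ve_{i,N}$. Hence $\Delta_i=\mathbf e_i'$ for $\iota'$.

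The reverse of $\iota$ is obtained from $\iota'$ by the change of colours $j\to N-j$. On configurations this change is matched by $I\to\{N+1-a:a\notin I\}$. It turns the trails of $\Delta_{N-i}$ into those of $\Delta_i$, and the unique trail of weight $\mu_i$ into the trail of weight $\mu_{N-i}$. Since $\ve_{j,N-l+1}$ is the $l$-th letter of colour $j$ from the right, formula (\ref{eprime}) goes over into $\Delta_i=\mathbf e_i^+$.

\subsection{The weight}

We now have forms $\ve^\pm_c$ and $\kappa_i$ in $\HH$. Their brackets $\br{\ve}{\ve}$ and $\br{\kappa}{\ve}$ are the same as in $\mathcal P_\lambda$, and the transformed generators are expressed through them by the same formulae. The Gram matrix of the $N(N-1)$ forms $\ve_c^\pm$ is non-degenerate. By the bound after (\ref{rad}), these forms and $1$ span all linear forms on $\HH$. For any $\lambda$, the Stone--von Neumann theorem then gives a unitary map $\HH\to\mathcal P_\lambda$ that matches the $\ve_c^\pm$. We must choose $\lambda$ so that it also matches the $\kappa_i$.

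Let $\varrho_i$, $r_i$ and $\varpi_i$ be the simple roots, simple reflections and fundamental weights. Identify $\lambda$ with $\sum_i\lambda_i\varpi_i$ and $\kappa$ with $\sum_i\kappa_i\varpi_i$. In $\mathcal P_\lambda$ number the letters of $\iota$ by $c=1,2,\dots$ and put $\Lambda_c=\lambda+\frac12\sum_{d>c}x_d\varrho_{i_d}$. Then $\Lambda_0=\kappa$ and $\Lambda_{c-1}=r_{i_c}\Lambda_c+m_c\varrho_{i_c}$. Therefore
$$
\kappa=w_0\lambda+\sum_cm_c\,r_{i_1}\cdots r_{i_{c-1}}\varrho_{i_c}.
$$
The root in the $c$-th term pairs with $\varpi_j$ to $1$ if the letter $c$ enters $\mu_j$, and to $0$ otherwise. Since $m_c=\frac12(\ve_c^+-\ve_c^-)$, and reversing a word replaces $\mu_j$ by $\mu_{N-j}$, we obtain
\begin{equation}\label{central}
(\kappa,\varpi_j)-\tfrac12\big(\mu_{N-j}(\ve^+)-\mu_j(\ve^-)\big)=-(\lambda,\varpi_{N-j}).
\end{equation}

The left side of (\ref{central}), formed in $\HH$, has the same brackets with the $\ve_c^\pm$ as in $\mathcal P_\lambda$, namely zero. It is therefore equal to its constant term. The constant term of $\kappa$ is $0$ and that of $\ve_{i,k}$ is $u_k$.

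The form $\mu_j(\ve^-)$ contains $j$ letters from each of the brackets $1,\dots,N-j$ of $\iota$. The form $\mu_{N-j}(\ve^+)$ can be computed in $\iota'$, where it contains $N-j$ letters from each of the blocks $N-j+1,\dots,N$. As $\sum_ku_k=0$, the left side of (\ref{central}) equals $\frac N2(u_1+\dots+u_{N-j})$.

So (\ref{central}) holds in $\HH$ for all $j$ precisely when $\lambda$ is given by (\ref{lambda}). These relations determine the $\kappa_i$ from the $\ve_c^\pm$. For this $\lambda$ the unitary map therefore matches all the generators, in both halves of the modular double.

\begin{thebibliography}{99}\small
\bibitem{F} L. D. Faddeev, \emph{Modular double of quantum group}, arXiv:math/9912078.
\bibitem{FI} I. B. Frenkel, I. C. H. Ip, \emph{Positive representations of split real quantum groups and future perspectives}, arXiv:1111.1033.
\bibitem{BT} A. G. Bytsko, J. Teschner, \emph{Quantization of models with non-compact quantum group symmetry. Modular XXZ magnet and lattice sinh-Gordon model}, J. Phys. A 39 (2006) 12927.
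\bibitem{CD} D. Chicherin, S. Derkachov, \emph{The R-operator for a modular double}, arXiv:1309.0803.
\bibitem{DKK} S. Derkachov, D. Karakhanyan, R. Kirschner, \emph{Yang--Baxter R operators and parameter permutations}, arXiv:hep-th/0703076.
\bibitem{DM} S. E. Derkachov, A. N. Manashov, \emph{General solution of the Yang--Baxter equation with symmetry group $\mathrm{SL}(n,\mathbb C)$}, St. Petersburg Math. J. 21 (2010) 513.
\bibitem{Val} P. A. Valinevich, \emph{Factorization of the R-matrix for the quantum algebra $U_q(s\ell_n)$}, J. Math. Sci. 168 (2010) 811.
\bibitem{IpR} I. C. H. Ip, \emph{Positive representations of split real quantum groups: the universal R operator}, arXiv:1212.5149.
\bibitem{SS} G. Schrader, A. Shapiro, \emph{A cluster realization of $U_q(\mathfrak{sl}_n)$ from quantum character varieties}, arXiv:1607.00271.
\bibitem{BKMS} V. V. Bazhanov, R. M. Kashaev, V. V. Mangazeev, Yu. G. Stroganov, \emph{$(Z_N\times)^{n-1}$ generalization of the chiral Potts model}, Commun. Math. Phys. 138 (1991) 393.
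\bibitem{DJMM} E. Date, M. Jimbo, K. Miki, T. Miwa, \emph{Generalized chiral Potts models and minimal cyclic representations of $U_q(\widehat{\mathfrak{gl}}(n,\mathbb C))$}, Commun. Math. Phys. 137 (1991) 133.
\bibitem{T} V. Tarasov, \emph{Cyclic monodromy matrices for $sl(n)$ trigonometric R-matrices}, Commun. Math. Phys. 158 (1993) 459.
\bibitem{MT} C. Meneghelli, J. Teschner, \emph{Integrable light-cone lattice discretizations from the universal R-matrix}, arXiv:1504.04572.
\bibitem{ILP} R. Inoue, T. Lam, P. Pylyavskyy, \emph{On the cluster nature and quantization of geometric R-matrices}, arXiv:1607.00722.
\bibitem{IIO} R. Inoue, T. Ishibashi, H. Oya, \emph{Cluster realizations of Weyl groups and higher Teichm\"uller theory}, arXiv:1902.02716.
\bibitem{Ip} I. C. H. Ip, \emph{Positive representations of split real simply-laced quantum groups}, arXiv:1203.2018.
\bibitem{GS} A. Goncharov, L. Shen, \emph{Quantum geometry of moduli spaces of local systems and representation theory}, arXiv:1904.10491.
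\bibitem{Kur} G. Kuroki, \emph{Quantum groups and quantization of Weyl group symmetries of Painlev\'e systems}, arXiv:0808.2604.
\bibitem{FKV} L. D. Faddeev, R. M. Kashaev, A. Yu. Volkov, \emph{Strongly coupled quantum discrete Liouville theory. I}, Commun. Math. Phys. 219 (2001) 199.
\bibitem{W} S. L. Woronowicz, \emph{Quantum exponential function}, Rev. Math. Phys. 12 (2000) 873.
\bibitem{IT} I. C. H. Ip, H. Tan, \emph{On the strong irreducibility of positive representations}, arXiv:2612.16352.
\bibitem{Ber} A. Berenstein, \emph{Group-like elements in quantum groups, and Feigin's conjecture}, arXiv:q-alg/9605016.
\bibitem{J} M. Jimbo, \emph{A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke algebra, and the Yang--Baxter equation}, Lett. Math. Phys. 11 (1986) 247.
\bibitem{BZ} A. Berenstein, A. Zelevinsky, \emph{Tensor product multiplicities, canonical bases and totally positive varieties}, Invent. Math. 143 (2001) 77.
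\end{thebibliography}

\end{document}
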